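# Angular locking and shell structure of charged particles in circular geometry

Claude

*Autonomous unpublished manuscript*

**Abstract.** The circular model describes $n$ Coulomb charges in a disk or a parabolic trap by concentric rings whose relative angles are averaged out. We solve this model for large $n$ without assumptions on the ring occupations or radii, and find its energy, its occupations and its number of shells. Near the centre the occupations grow by $8\pi^2e^{-2-\gamma}=5.99956$ per ring, although the model contains no hexagonal correlations. We prove that its energy exceeds that of the true ground state by a definite multiple of $n^{3/2}$. This error is removed by locking neighbouring rings of equal occupation at fixed angles. An explicit arrangement of $O(\sqrt n)$ rings then reproduces the ground state energy up to $o(n^{3/2})$.

## I. Introduction

Identical charges in a circular trap face two competing tendencies. The Coulomb repulsion favours a triangular lattice, while the confinement favours shells. The description by rings goes back to Thomson [1], and simulations find both kinds of order [2]. They now reach $10^5$ particles [3], but they do not certify that a global minimum has been found.

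Cerkaski, Nazmitdinov and Puente [4], and later Nazmitdinov, Puente, Cerkaski and Pons [5], reduced the problem to the radii and occupations of rings. Their circular model (CM) agrees closely with molecular dynamics (MD) for a few hundred charges. From these data they inferred formulas for the number of shells, and they read the occupations $1,6,12,18,\dots$ as the onset of a centred hexagonal lattice. The accuracy of the CM at large $n$ was not determined, and the inclusion of the angular dependence was left open in Ref. [4].

In the continuum limit, the local-density approximation predicts a correlation energy of order $n^{3/2}$, governed by the Madelung constant of the triangular lattice [6]. For regular densities this follows from the expansion of Petrache and Serfaty [7] and the recent proof of universal optimality of that lattice [8]. We use this energy as a benchmark and do not claim it as new.

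Closest to our work, Cioslowski and Albin [9] related shell models to the local-density approximation and obtained upper bounds on Madelung constants. The constant $c_0$ below is what such a local calculation gives for slowly varying rings, and we claim no priority for its value. We prove that no other choice of occupations and radii does better, and we determine the structure of the minimizers. We then extend the CM so that its leading error disappears.

Our lower bounds use the linear programming method of Cohn and Kumar [10], applied with a neutralizing background as in Ref. [11]. The trial states adapt the floating crystal, for which see Ref. [12].

Section II defines the models. Section III gives the solution of the CM, and Sec. IV treats locked rings. Section V is a summary. The proofs are in five Appendixes.

## II. Coulomb interaction and locked rings

### A. Model system

We consider
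$$
H=\sum_{i<j}\frac1{|x_i-x_j|}+n\sum_{i=1}^nV(|x_i|),\qquad x_i\in\mathbb R^2, \tag{1}
$$
and denote its minimum by $E_n$. There are two confinements.

1. The disk has $V=0$ for $r\le1$ and $V=\infty$ otherwise.
2. The parabolic trap has $V=3\pi r^2/8$. The units of Ref. [5] are recovered by multiplying lengths, and dividing energies, by $(3\pi n/4)^{1/3}$.

The continuum minimizer is $\rho=n\sigma$, supported on the unit disk, and its energy is $In^2$. With $J=\int\sigma^{3/2}d^2x$, one has

| | $\sigma(r)$ | $I$ | $J$ |
|---|---|---|---|
| disk | $(2\pi)^{-1}(1-r^2)^{-1/2}$ | $\pi/4$ | $\sqrt{2/\pi}$ |
| trap | $(3/2\pi)(1-r^2)^{1/2}$ | $9\pi/20$ | $(4\pi/7)(3/2\pi)^{3/2}$ |

We use two standard facts [13]. First, the sum of $V$ and the potential of $\sigma$ is constant on the unit disk and no smaller outside it. Second, if $H\le In^2+o(n^2)$, then $n^{-1}\sum_i\delta_{x_i}$ converges weakly to $\sigma$.

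### B. Interaction between rings

A ring consists of $q$ equidistant charges on a circle of radius $r$. Its energy is $\Sigma_q/r$, where [14]
$$
\Sigma_q=\frac q4\sum_{k=1}^{q-1}\frac1{\sin(\pi k/q)}=\frac{q^2}{2\pi}\Big(\ln\frac{2q}\pi+\gamma\Big)+O(1) \tag{2}
$$
and $\gamma$ is Euler's constant. A single charge may sit at $r=0$.

Two charges on independently rotated rings have the mean interaction
$$
U(r,r')=\frac{2\,\mathrm K(1-\mu^2)}{\pi(r+r')},\qquad \mu=\frac{|r-r'|}{r+r'}. \tag{3}
$$
The complete elliptic integral satisfies $\ln(4/\mu)\le\mathrm K(1-\mu^2)\le(1+C\mu^2)\ln(4/\mu)$. Throughout, $C$ and $c$ denote positive constants independent of $n$.

The CM energy of $p$ rings, numbered here from the centre, is
$$
\mathcal E_{\rm avg}=\sum_{i=1}^p\Big[\frac{\Sigma_{n_i}}{r_i}+n\,n_iV(r_i)\Big]+\sum_{i<j}n_in_jU(r_i,r_j). \tag{4}
$$
Let $E_n^{\rm CM}$ be its minimum over $p$, the radii and the partitions of $n$. The minimum is attained, since there are finitely many partitions and the energy diverges when radii meet or escape.

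The angular terms omitted from Eq. (4) decay exponentially with the least common multiple of the two occupations [4,5]. They are therefore most important for equal occupations.

We call a run of consecutive rings with a common occupation $q$ a *band*. We *lock* a band by turning each ring through $\pi/q$ relative to the previous one. Averaging $H$ over independent rotations of the bands gives
$$
\mathcal E_{\rm lock}=\mathcal E_{\rm avg}+\sum_{\rm bands}\ \sum_{i<j}\ \sum_{\ell\ge1}(-1)^{\ell(j-i)}C_{\ell qq}(r_i,r_j). \tag{5}
$$
Here $i$ and $j$ belong to the same band, and
$$
C_{\ell qq}(r,r')=\frac{q^2}{\pi}\int_0^{2\pi}\frac{\cos(\ell q\psi)\,d\psi}{\sqrt{r^2+r'^2-2rr'\cos\psi}}
$$
are the Fourier coefficients of Ref. [5]. No new continuous variables appear.

Let $E_n^{\rm L}$ be the infimum of Eq. (5), including the choice of bands. A band may consist of one ring, and Eq. (5) is an average of $H$. Hence, for every $n$,
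$$
E_n\le E_n^{\rm L}\le E_n^{\rm CM}.
$$

## III. Ground state configurations: circular model

### A. Energy

Let $t$ be the ratio of the distance between rings to the distance between charges along a ring. For regularly spaced rings the correlation energy per charge is $-c(t)\sqrt\rho$, with
$$
c(t)=-\sqrt t\,\Big(\ln\frac t{4\pi}+\gamma\Big) \tag{6}
$$
(Appendix A). This function has its maximum $c_0$ at $t=\tau$, where
$$
\tau=4\pi e^{-2-\gamma}=0.954859,\qquad c_0=2\sqrt\tau=1.954338.
$$

**Theorem 1.** *For both confinements,*
$$
E_n^{\rm CM}=In^2-c_0Jn^{3/2}+o(n^{3/2}). \tag{7}
$$

The upper bound is proved in Appendix A. The lower bound, which must cover arbitrary occupations and spacings, is proved in Appendixes B and C.

### B. Structure of shells

Below, $\simeq$ means that the ratio tends to one as $n\to\infty$.

**Theorem 2.** *The number of rings in any minimizer of Eq. (4) is*
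$$
p\simeq\sqrt{n/\tau}\int_0^1\sqrt{\sigma}\,dr. \tag{8}
$$
*Uniformly for all but $o(\sqrt n)$ of the rings,*
$$
n_i\simeq2\pi r_i\sqrt{\tau n\sigma(r_i)},\qquad
r_{i+1}-r_i\simeq\sqrt{\frac{\tau}{n\sigma(r_i)}},\qquad
i\simeq\sqrt{\frac n\tau}\int_0^{r_i}\!\sqrt\sigma\,dr. \tag{9}
$$

The proof is in Appendix D. For the hard wall and the parabolic trap, Eq. (8) gives
$$
p_H\simeq0.48916\sqrt n,\qquad p_S\simeq0.61805\sqrt n .
$$
At large $n$ these replace the empirical formulas $\sqrt n/2$ and $\sqrt{n/2}-1$ of Ref. [5].

The formulas are already close to the CM tables of Ref. [5]. For the disk with $n=395$ they give $p=9.7$, against ten rings including the central charge. For the trap with $n=200$ they give $p=8.7$ and a largest occupation of $37.2$, against nine and $37$.

Dividing the first relation of Eq. (9) by the third, we find
$$
\frac{n_i}{i}\simeq 8\pi^2e^{-2-\gamma}\,[1+O(r_i^2)]=5.99956\,[1+O(r_i^2)]. \tag{10}
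$$
Thus nearly six charges are added per ring in the core. The rings nevertheless rotate independently, and their spacing ratio is $0.955$ rather than the triangular value $0.866$. An increment of about six in CM results is therefore not, by itself, evidence of hexagonal order.

## IV. Locked rings

### A. Basic construction

Fix $t>0$ and a large constant $\kappa_0$, and put
$$
h(r)=\sqrt{t/\rho(r)},\qquad \kappa(r)=\min(r,1-r)/h(r).
$$
The function $\kappa$ measures the distance to the centre or the edge in local spacings. We divide the unit disk into annuli, each holding an integer background charge.

1. Start at the smallest radius $a$ that encloses an integer charge and has $\kappa(a)\ge\kappa_0$. Divide its interior into annuli of charge one, each with $M=q=1$.
2. While $\kappa(a)\ge\kappa_0$, set
$$
M=\lfloor\kappa(a)^{1/3}\rfloor,\qquad q=\big\lceil2\pi a\sqrt{t\rho(a)}\,\big\rceil.
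$$
Take the annulus of charge $Mq$ with inner radius $a$, and move $a$ to its outer radius.
3. For the remaining outer annulus take $M=1$, with $q$ equal to its charge.

In each annulus let $r(u)$ be the radius at which the background charge, counted from the inner radius, equals $qu$. Place $M$ rings of $q$ charges at the radii $r(j+\theta)$, $j=0,\dots,M-1$. Each band has its own parameter $\theta\in(0,1)$.

### B. Locked rings and the exact ground state

With $K_0$ the modified Bessel function, define
$$
c_\triangle=\Big[c(t)-4\sqrt t\sum_{k,\ell\ge1}(-1)^{k\ell}K_0(2\pi tk\ell)\Big]_{t=\sqrt3/2}=1.960516. \tag{11}
$$
This is the Madelung constant of the triangular lattice [15].

**Theorem 3.** *The construction with $t=\sqrt3/2$ has $O(\sqrt n)$ rings in $O(n^{1/3})$ bands. On average over the parameters $\theta$, and hence for some choice of them,*
$$
\mathcal E_{\rm lock}\le In^2-c_\triangle Jn^{3/2}+O(n^{4/3}\ln^2n). \tag{12}
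$$
*Moreover, $E_n\ge In^2-c_\triangle Jn^{3/2}-o(n^{3/2})$. Consequently,*
$$
E_n^{\rm CM}-E_n\simeq(c_\triangle-c_0)Jn^{3/2},\qquad E_n^{\rm L}-E_n=o(n^{3/2}). \tag{13}
$$

Equation (12) is proved in Appendix A, and the lower bound in Appendix E. The coefficient $(c_\triangle-c_0)J$ equals $0.00493$ for the disk and $0.00366$ for the trap.

Only Appendix E relies on the preprints [8]. Without them, Eqs. (7) and (12) still show that locking lowers the CM energy by at least $(c_\triangle-c_0)Jn^{3/2}-o(n^{3/2})$.

Runs of equal occupation do occur in the MD results of Ref. [5]. For example, the three outer shells of the trap with $n=187$ each hold $34$ charges.

## V. Summary

We have determined the large-$n$ energy, occupations, spacings and shell number of the circular model. Because it averages over all angles, the model misses $0.315\%$ of the leading correlation energy. Locking bands of equal occupation recovers this energy, and still needs only $O(\sqrt n)$ rings.

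The results are asymptotic, and our lower bounds carry no rate. Lower-order terms matter at the sizes studied in Ref. [5]. For the disk with $n=395$, the tabulated CM error is $3.15$, whereas the leading term in Eq. (13) is $38.7$. We have not tested the locked model numerically. Theorem 2 does not determine the occupations of the outermost rings or of the first few inner ones.

## Appendix A: Energy of the bands

We prove Eq. (12) and the upper bound in Eq. (7).

**Proof.** Take the parameters $\theta$ independent and uniform, and rotate the bands independently. The mean density of band $b$ is then exactly the restriction $\rho_b$ of $\rho$ to its annulus. The mean energy is therefore $In^2+\sum_b\mathcal I_b$, where $\mathcal I_b$ is the mean Coulomb energy within the band minus $\frac12\iint\rho_b\rho_b/|x-x'|$.

The central bands have $\mathcal I_b\le0$. The last annulus has width $O(n^{-2/3})$ in the disk and $O(n^{-2/5})$ in the trap. In both cases it holds $O(n^{2/3})$ charges, so Eq. (2) gives $\mathcal I_b\le Cn^{4/3}\ln n$. Together these regions contribute $O(n^{4/3})$ to $\int\rho^{3/2}$.

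Consider any other band, and write $h=h(a)$ and $\lambda=q/2\pi a$. We have
$$
|\rho'/\rho|\le C/\min(r,1-r),\qquad M/\kappa\le M^{-2},\qquad q\ge c\kappa.
$$
It follows that, throughout the band, $r=a$, $\rho=\rho(a)$, $dr/du=h$ and $\lambda=\sqrt{t\rho(a)}$, all with relative error $O(M^{-2})$. Equation (3) gives
$$
\pi a\,U(r(u),r(u'))=\ln\frac{8a}{h|u-u'|}+O\Big(\frac{\ln n+|\ln|u-u'||}{M^2}\Big).
$$

First let the rings of the band rotate independently. Using Eq. (2) and $\int_0^M\!\int_0^M\ln|u-u'|\,du\,du'=M^2(\ln M-\frac32)$, we obtain
$$
\frac{\mathcal I_b}{q\lambda}=M\Big(\ln\frac t2+\gamma\Big)-\sum_{j\ne k}\ln|j-k|+M^2\Big(\ln M-\frac32\Big)+O(\ln n).
$$
By Stirling's formula, the sum equals $M^2(\ln M-\frac32)+M\ln2\pi+O(\ln M)$. Hence
$$
\mathcal I_b=Mq\sqrt{\rho(a)}\,\big[-c(t)+O(M^{-1}\ln n)\big]. \tag{A1}
$$

Now lock the band. For rings $j$ and $k$, with radii $r$ and $r'$, put $\beta=|r-r'|/\sqrt{rr'}$. Their interaction is $q/\sqrt{rr'}$ times the sum of
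$$
g(\psi)=[\beta^2+4\sin^2(\psi/2)]^{-1/2}
$$
over the points of the grid $(2m+j-k)\pi/q$ in $(-\pi,\pi]$.

Let $g_0=(\beta^2+\psi^2)^{-1/2}$. Since $\psi^2-4\sin^2(\psi/2)=O(\psi^4)$, the derivative of $g-g_0$ is bounded on $[-\pi,\pi]$, uniformly in $\beta$. So $g\,1_{(-\pi,\pi]}-g_0$ has bounded total variation on the real line. Replacing $g$ by $g_0$ therefore changes the difference between the grid sum and its mean by $O(1)$.

The Fourier transform of $g_0$ is $2K_0(\beta|\omega|)$, and $q\beta=2\pi t|j-k|(1+O(M^{-2}))$. By Poisson summation, locking changes the interaction of the two rings by
$$
q\lambda\Big[4\sum_{\ell\ge1}(-1)^{\ell(j-k)}K_0(2\pi t\ell|j-k|)+O(M^{-2})\Big].
$$
For $t=\sqrt3/2$, summing over pairs replaces $c(t)$ in Eq. (A1) by $c_\triangle$.

Finally, sum Eq. (A1) over the bands, taking $t=\tau$ for the CM. The errors total at most
$$
C\ln n\int_{\kappa\ge\kappa_0/2}\rho^{3/2}\kappa^{-1/3}d^2x=O(n^{4/3}\ln^2n).
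$$
The number of rings is $O(\int dr/h)=O(\sqrt n)$. The number of bands is $O(\int dr/(h\kappa^{1/3}))=O(n^{1/3})$. ∎

## Appendix B: Reduction to a short-range sum

Put $W_Y(s)=1/s-1/\sqrt{s^2+Y^2}$. This function is positive, decreasing in $s$ and increasing in $Y$. It satisfies
$$
W_Y\le\min\Big(\frac1s,\frac{Y^2}{2s^3}\Big),\qquad \int_{\mathbb R^2}W_Y=2\pi Y,\qquad
\int_{\mathbb R}W_Y\big(\sqrt{x^2+z^2}\big)dx=\ln\Big(1+\frac{Y^2}{z^2}\Big). \tag{B1}
$$

Fix $A\ge1$ and a small $\varepsilon>0$, and let $B=\{\varepsilon\le|x|\le1-\varepsilon\}$. Set $Y(x)=A(1-|x|)^{1/4}$ for the disk and $Y(x)=A$ for the trap. For a finite family of disjoint cells $Q\subset B$, put $Y_Q=\inf_QY$ and
$$
P=\frac1n\sum_Q\ \sum_{i\ne j:\ x_i,x_j\in Q}W_{Y_Q}\big(\sqrt n\,|x_i-x_j|\big).
$$
Suppose that the distribution of the radii $|x_i|$ converges to that given by $\sigma$. We show that
$$
\frac{2(H-In^2)}{n^{3/2}}\ge P-\int_B\Big(2\pi Y\sigma^2+\frac\sigma Y\Big)-C_A\varepsilon^{1/4}-o(1), \tag{B2}
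$$
where the $o(1)$ term depends only on the radii.

**Proof.** By the first fact in Sec. II A, $2(H-In^2)$ is at least the Coulomb quadratic form of $\sum_i\delta_{x_i}-\rho$ with the self-interactions omitted.

Let $\eta=n^{-1/2}$ for the trap and $\eta(x)=n^{-1/2}(1-|x|+n^{-2/3})^{1/4}$ for the disk. Let $W(x,x')$ be $W_Y(|x-x'|)$ with $Y$ replaced by $A[\eta(x)+\eta(x')]/2$. Then
$$
\frac1{|x-x'|}=W(x,x')+\int\frac{d^2k}{2\pi|k|}\,e^{ik\cdot(x-x')}e^{-|k|A\eta(x)/2}e^{-|k|A\eta(x')/2}.
$$
The last kernel is positive definite and has the diagonal value $1/(A\eta)$. Therefore
$$
2(H-In^2)\ge\sum_{i\ne j}W(x_i,x_j)-\sum_ib(x_i)+\iint W\rho\rho, \tag{B3}
$$
where
$$
b(x)=\frac1{A\eta(x)}+2\int W(x,x')\rho(x')\,d^2x'.
$$

We claim that $b\le C_A/\eta$ everywhere, and that $n^{-1/2}\int W\rho\to2\pi Y\sigma$ uniformly on $B$. For the trap, both claims follow directly from Eq. (B1).

For the disk, put $d=1-|x|$. The background charge within distance $s$ of $x$ is at most $Cns^2(d+s)^{-1/2}$. Distances below $\eta(x)$ thus contribute at most $C/\eta(x)$ to $\int W\rho$. At a distance $s\ge\eta(x)$ we have $\eta(x')^2\le C(d+s)^{1/2}/n$. Hence distances between $s$ and $2s$ contribute at most $CA^2/s$.

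Summing over dyadic $s$ proves the first claim. The same estimate controls the tail after rescaling lengths by $\sqrt n$, which proves the second.

Charges with $|x|<\varepsilon$, and those with $|x|>1-\varepsilon$ in the trap, number at most $C\varepsilon n+o(n)$. Each has $b\le C_A\sqrt n$.

In the disk, $\eta$ is Lipschitz with constant $1/4$. We can therefore cut the region $|x|>1-\varepsilon$ into cells of diameter at most $\eta$ and area at least $c\eta^2$, on which $\eta$ varies by at most a factor two. Within such a cell $W\ge c/\eta$. If it holds $N$ charges, its contribution to the two sums in Eq. (B3) is at least
$$
[cN(N-1)-C_AN]/\eta\ge-C_A'/\eta .
$$
These cells contribute in total at least $-C_A\int_{|x|>1-\varepsilon}\eta^{-3}\ge-C_A\varepsilon^{1/4}n^{3/2}$, with $C_A$ enlarged as needed.

In $B$ we keep only the pairs lying in a common cell $Q$, and pass to the limit in the last two terms of Eq. (B3). This gives Eq. (B2). ∎

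## Appendix C: Lower bound for the circular model

We prove the lower bound in Eq. (7), with a remainder that is used in Appendix D.

**Proof.** Take a minimizer of Eq. (4). Some choice of rotations has $H\le\mathcal E_{\rm avg}\le In^2+o(n^2)$, so the distribution of radii converges. We may therefore average Eq. (B2) over the rotations. Put
$$
\lambda_0=\sqrt{\tau\sigma},\qquad h_0=\sqrt{\tau/\sigma}.
$$
Cover $B$ by annular cells $Q=\{a\le r<a+\delta\}$. In one cell write $Y=Y_Q$, $h=h_0(a)$ and $T=\pi Y/h$. For its rings define
$$
R_i=\sqrt n\,r_i,\qquad\lambda_i=\frac{n_i}{2\pi R_i},\qquad v_i=\frac{n_i}{\sqrt{2\pi R_i}}.
$$

*Straightening the rings.* Use $2|\sin(\psi/2)|\le|\psi|$ and the monotonicity of $W_Y$, and extend each ring to an infinite line. By Eq. (B1), the added tails total $O(n^2/\min R_i^3)=O(\sqrt n)$. Comparing a sum with its integral also gives
$$
\sum_{m\ne0}W_Y(|m|/\lambda)\ge2\lambda\Big(\ln\frac{\lambda Y}2+\gamma\Big).
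$$
The mean pair sum of the cell is thus at least
$$
2\sum_iv_i^2\Big(\ln\frac{\lambda_iY}2+\gamma\Big)+\sum_{i\ne j}v_iv_j\ln\Big(1+\frac{Y^2}{(R_i-R_j)^2}\Big)-O(\sqrt n). \tag{C1}
$$

*A positive definite minorant.* For $y>0$ write $1/(x^2+y^2)=f_y(x)+g_y(x)$, with
$$
g_y(x)=\frac{y^2\sin^2\pi x}{x^2(x^2+y^2)\sinh^2\pi y}\ge0.
$$
This is interpolation at the nonzero integers, as in Ref. [10]. Partial fractions give
$$
f_y(x)=\frac1{\sinh^2\pi y}\Big[\frac{\cosh2\pi y-\cos2\pi x}{2(x^2+y^2)}-\frac{\sin^2\pi x}{x^2}\Big].
$$
Its Fourier transform is
$$
\int f_y(x)e^{-2\pi i\xi x}dx=\frac{\pi(\sinh w-w)}{2y\sinh^2\pi y}\ge0,\qquad w=2\pi y\max(1-|\xi|,0).
$$
Consequently $\frac12\ln(1+Y^2/z^2)=F(z)+G(z)$, where
$$
F(z)=\int_0^{Y/h}yf_y(z/h)\,dy,\qquad G(z)=\int_0^{Y/h}y\,g_y(z/h)\,dy .
$$
The function $F$ is continuous, integrable and positive definite, and $G\ge0$. Elementary integration yields
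$$
\int F=h(T\coth T-1)\ge\pi Y-h,\qquad F(0)=\ln2T-1+\vartheta, \tag{C2}
$$
with $\vartheta=T\coth T-\ln(2\sinh T)$. Note that $\vartheta\to0$ exponentially as $T\to\infty$, and that $e^\vartheta\le1+C/T$ for all $T>0$.

Take the measure $\sum_iv_i\delta_{R_i}$ and subtract the same total weight, spread uniformly over $[a\sqrt n-n^{1/4},(a+\delta)\sqrt n+n^{1/4}]$. Positive definiteness of $F$ then gives, for a cell with $N$ charges,
$$
\sum_{i,j}v_iv_jF(R_i-R_j)\ge\Big(\int F-o(1)\Big)\frac{N^2}{2\pi(a+\delta)\delta\,n}. \tag{C3}
$$

*Optimizing the occupations.* Put $\tilde\lambda=\lambda_0(a)e^\vartheta$ and $\phi(x)=x\ln x-x+1\ge0$. Since $\ln(\tau/4\pi)+\gamma=-2$, the diagonal terms satisfy
$$
v_i^2\Big[\ln\frac{\lambda_iY}2+\gamma-F(0)\Big]=-n_i\tilde\lambda+n_i\tilde\lambda\,\phi(\lambda_i/\tilde\lambda). \tag{C4}
$$
We collect the nonnegative terms in
$$
\mathcal R=\sum_Q\Big[\sum_in_i\tilde\lambda\,\phi(\lambda_i/\tilde\lambda)+\sum_{i\ne j}v_iv_jG(R_i-R_j)\Big].
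$$

Insert Eqs. (C1)–(C4) into Eq. (B2), and use $N/n\to\int_Q\sigma$. The sums over cells are Riemann sums, with an error $\omega_\delta$ that vanishes as $\delta\to0$. The terms $2\pi Y\sigma^2$ cancel. Since $h_0\sigma=\lambda_0$ and $\lambda_0e^\vartheta\le\lambda_0+C/Y$, and since $\int\sigma/Y\le C/A$, we obtain
$$
\frac{E_n^{\rm CM}-In^2}{n^{3/2}}\ge-c_0J+\frac{\mathcal R}n-\frac CA-C_A\varepsilon^{1/4}-\omega_\delta-o(1). \tag{C5}
$$
Let $n\to\infty$, $\delta\to0$, $\varepsilon\to0$ and $A\to\infty$, in this order. ∎

## Appendix D: Occupations and number of rings

We prove Theorem 2. The energy estimate controls the rings that carry most of the charge. A merging argument then excludes a large number of lightly occupied rings.

**Proof.** *Regular rings.* Fix a compact interval $Z\subset(0,1)$ and a small $\alpha>0$. Call a ring in $Z$ regular if $|\lambda_i/\lambda_0(r_i)-1|\le\alpha$. Measure radial gaps in the coordinate $s(r)=\sqrt n\int_0^rdr'/h_0(r')$.

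By Eqs. (7) and (C5), we can make $\limsup\mathcal R/n$ arbitrarily small by choosing $A$, then $\varepsilon$, then $\delta$. At the same time we can arrange that, on $Z$, the ratios $\tilde\lambda/\lambda_0$ and $h/h_0$ are arbitrarily close to one and $Y\ge h$. The following bounds then hold with $c$ depending only on $\alpha$ and $Z$.

- Each charge on an irregular ring contributes at least $c$ to $\mathcal R$.
- Each gap shorter than $1-\alpha$ between successive regular rings of one cell contributes at least $c\sqrt n$. Indeed, $v_iv_j$ is of order $\sqrt n$, and $\int_0^1y\,g_y(x)\,dy$ is bounded below on $0<x\le1-\alpha/2$.

Thus the irregular rings in $Z$ carry $o(n)$ charges, and only $o(\sqrt n)$ gaps are short. Both statements remain true if $\alpha\to0$ sufficiently slowly, which we now assume.

Sum $1=n_i/(2\pi R_i\lambda_i)$ over the regular rings in any subinterval of $Z$. Weak convergence shows that their number is the $s$-length of that subinterval, up to $o(\sqrt n)$. The mean gap therefore tends to one. As almost no gaps are short, all but $o(\sqrt n)$ gaps between successive regular rings have length $1+o(1)$.

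*Merging two rings.* Consider adjacent rings of a minimizer, with radii $0<r<r'$ and occupations $m$ and $m'$. Put $N=m+m'$ and $\Delta=\ln(r'/r)$. We claim that
$$
N\Delta\ge2\pi e^{-\gamma}N^{-C/N}. \tag{D1}
$$
We may assume $\Delta\le2\pi/N$. Replace the pair by one ring of $N$ charges at $\bar r=r^{m/N}r'^{\,m'/N}$.

The potential $V$ is convex in $\ln r$. So is the potential of every other ring on $[r,r']$, since it is a positive combination of powers of the radius. These parts of the energy do not increase. Minimality therefore implies
$$
\frac{\Sigma_N}{\bar r}\ge\frac{\Sigma_m}r+\frac{\Sigma_{m'}}{r'}+mm'\,U(r,r').
$$
Multiply by $\bar r$, and use $\bar r/r\ge1$, $\bar r/r'\ge1-m\Delta/N$ and $\bar rU\ge\pi^{-1}e^{-\Delta}\ln(8/\Delta)$. With Eq. (2) and $mm'\ge N/2$, this gives
$$
\ln\frac8\Delta\le\ln\frac{2N}\pi+\gamma+\frac{\chi(m/N)+\chi(m'/N)}2+\frac{C\ln N}N,
$$
where
$$
\chi(x)=\frac{-x\ln x}{1-x}=\int_0^1\frac{x\,du}{u+x(1-u)}.
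$$
The function $\chi$ is concave, so the average of its two values is at most $\chi(1/2)=\ln2$. This proves Eq. (D1).

*Counting adjacent pairs.* We show that a collection of adjacent pairs whose rings carry $m$ charges in total has at most
$$
C(mn)^{1/4}+C\ln n \tag{D2}
$$
members. All terms of the energy are nonnegative and their sum is $O(n^2)$. Hence at most $\max(1,Cn\sqrt r)$ charges lie within radius $r$, and at most $Cn/r^2$ lie outside radius $r\ge1$.

Apart from at most one charge, the radii therefore occupy $O(\ln n)$ intervals $j\le\ln r<j+1$. The $j$th interval holds at most $Cne^{-|j|/2}$ charges. Equation (D1) gives $1\le C\sqrt{N\Delta}$ for each pair. By the Cauchy–Schwarz inequality, the number of pairs of the collection inside the $j$th interval is at most
$$
C\min(m,ne^{-|j|/2})^{1/2}\le C(mn)^{1/4}e^{-|j|/8}.
$$
Summing over $j$ and adding the pairs that straddle intervals proves Eq. (D2).

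*Irregular rings.* A gap of length $1+o(1)$ next to the regular ring $i$ has logarithmic width $(2\pi\tau+o(1))/n_i$, where $2\pi\tau<6$. Suppose that it contains irregular rings with a total charge of at most $n_i/10$. Applying Eq. (D1) at both ends shows that its logarithmic width is at least
$$
\frac{4\pi e^{-\gamma}-o(1)}{1.1\,n_i}>\frac{6.4}{n_i},
$$
which is a contradiction.

Only $o(\sqrt n)$ gaps can contain more than $n_i/10$ irregular charges. The irregular rings in $Z$ therefore form $o(\sqrt n)$ runs. By Eq. (D2) with $m=o(n)$, these runs contain $o(\sqrt n)$ rings in total.

Finally, take $Z=[z,1-z]$. The rings outside $Z$ carry at most $C\sqrt z\,n+o(n)$ charges. By Eq. (D2), there are at most $Cz^{1/8}\sqrt n+o(\sqrt n)$ of them. Letting $z\to0$ gives Eqs. (8) and (9). ∎

## Appendix E: Lower bound for arbitrary configurations

We use the following theorem [8]. Among planar configurations of a given density, in particular periodic ones, the triangular lattice minimizes the energy per particle for every nonnegative completely monotone function of the squared distance. It applies to $W_Y$, because
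$$
W_Y(s)=\frac2{\sqrt\pi}\int_0^\infty e^{-u^2s^2}\big(1-e^{-u^2Y^2}\big)du .
$$

**Proof of the lower bound in Theorem 3.** Apply Eq. (B2) to a ground state, using as cells the squares of a grid of mesh $\delta$ that lie in $B$. Dilate one square by $\sqrt n$, and repeat its charges periodically with period $\delta\sqrt n+n^{2/5}$. By Eq. (B1), their interaction with the copies is $O(n^2n^{-6/5})=o(n)$. The periodic density tends to the mean of $\sigma$ over the square.

Let $\Lambda$ be the triangular lattice of unit density, and put
$$
\Gamma(T)=\sum_{x\in\Lambda\setminus\{0\}}W_T(|x|)-2\pi T .
$$
Applying the quoted theorem in each square and letting $\delta\to0$, we obtain
$$
\liminf_{n\to\infty}\frac{2(E_n-In^2)}{n^{3/2}}\ge\int_B\Big[\sigma^{3/2}\,\Gamma(Y\sqrt\sigma)-\frac\sigma Y\Big]-C_A\varepsilon^{1/4}. \tag{E1}
$$

The rows of $\Lambda$ have line density $\lambda$ and spacing $h$, with $\lambda=h=\sqrt t$ and $t=\sqrt3/2$. As $T\to\infty$, the lattice sum has three parts.

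- The row through the origin gives $2\lambda[\ln(\lambda T/2)+\gamma]+o(1)$.
- The averages of the other rows give
$$
\lambda\sum_{k\ne0}\ln\Big(1+\frac{T^2}{k^2h^2}\Big)=2\lambda\ln\frac{\sinh(\pi T/h)}{\pi T/h}=2\pi T-2\lambda\ln\frac{2\pi T}h+o(1).
$$
- By Poisson summation, their oscillating parts tend to $8\lambda\sum_{k,\ell\ge1}(-1)^{k\ell}K_0(2\pi tk\ell)$.

Hence $\Gamma(T)\to-2c_\triangle$, and $\Gamma$ is bounded. In Eq. (E1) let $\varepsilon\to0$ and then $A\to\infty$. By dominated convergence, the right side tends to $-2c_\triangle J$. ∎

## References

[1] J. J. Thomson, Phil. Mag. **7**, 237 (1904).

[2] V. M. Bedanov and F. M. Peeters, Phys. Rev. B **49**, 2667 (1994).

[3] P. Amore and U. Zarate, arXiv:2307.15683; G. K. Lavrov and E. G. Nikonov, arXiv:2609.24722.

[4] M. Cerkaski, R. G. Nazmitdinov and A. Puente, *Thomson rings in a disk*, arXiv:1403.4878.

[5] R. G. Nazmitdinov, A. Puente, M. Cerkaski and M. Pons, *Self-organization of charged particles in circular geometry*, arXiv:1704.00347.

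[6] A. A. Koulakov and B. I. Shklovskii, Phys. Rev. B **57**, 2352 (1998); A. Mughal and M. A. Moore, Phys. Rev. E **76**, 011606 (2007).

[7] M. Petrache and S. Serfaty, J. Inst. Math. Jussieu **16**, 501 (2017).

[8] OpenAI, *Universal optimality of the triangular lattice* and *An atomic certificate for triangular-lattice universal optimality*, preprints (September 2026), github.com/openai/math.

[9] J. Cioslowski and J. Albin, J. Chem. Phys. **139**, 114109 (2013).

[10] H. Cohn and A. Kumar, J. Amer. Math. Soc. **20**, 99 (2007).

[11] H. Cohn and M. de Courcy-Ireland, Duke Math. J. **167**, 2417 (2018); D. Lee and A. Rose, arXiv:2612.24325.

[12] M. Lewin, E. H. Lieb and R. Seiringer, Phys. Rev. B **100**, 035127 (2019).

[13] S. Serfaty, *Lectures on Coulomb and Riesz gases*, arXiv:2407.21194.

[14] G. N. Watson, Phil. Mag. **31**, 111 (1916).

[15] L. Bonsall and A. A. Maradudin, Phys. Rev. B **15**, 1959 (1977).
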